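\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\otmin}{\otimes_{\mathrm{min}}}
\newcommand{\otalg}{\otimes_{\mathrm{alg}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\tN}{\tilde N}

\begin{document}

\title[Cartan rigidity for amalgamated free product groups]{A short proof of Cartan rigidity \\ for amalgamated free product groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

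\begin{abstract}
A. Ioana proved that $L^\infty(X)\rtimes\Gamma$ has only one Cartan subalgebra, up to unitary conjugacy, whenever $\Gamma\curvearrowright X$ is free, ergodic and probability measure preserving, and $\Gamma$ is a finite product of non-degenerate amalgamated free products over weakly malnormal subgroups. We give a short proof of this theorem. We colour the edges of the Bass--Serre tree at random with ten colours, and show that a second Cartan subalgebra would produce a number $\alpha$ with $2\alpha\leqslant\frac{11}{10}$ and $3(1-\alpha)\leqslant\frac{13}{10}$. The only results of deformation/rigidity theory that we quote are S. Popa's intertwining theorems.
\end{abstract}

\maketitle

\section{Introduction}

A von Neumann subalgebra $A$ of a II$_1$ factor $M$ is {\it regular} if the group $\cN_M(A)$ of unitaries normalizing $A$ generates $M$. It is a {\it Cartan subalgebra} if it is also maximal abelian. The basic example is $L^\infty(X)\subset L^\infty(X)\rtimes\Gamma$, for a free ergodic probability measure preserving (pmp) action $\Gamma\curvearrowright X$ of a countable group. This inclusion carries the same information as the orbit equivalence relation of the action \cite{FM77}. So if there is no other Cartan subalgebra, then the factor alone determines the relation.

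Uniqueness up to unitary conjugacy was first obtained by N. Ozawa and S. Popa, for profinite actions of free groups \cite{OP07}. S. Popa and S. Vaes then proved it for all free ergodic pmp actions of non-abelian free groups \cite{PV11} and of non-elementary hyperbolic groups \cite{PV12}. These results depend on the weak amenability of the acting group. A. Ioana went beyond weakly amenable groups with the following theorem, which is the main result of \cite{Io12}.

\begin{theorem}[{\cite[Theorem 1.1]{Io12}}]\label{main}
Let $\Gamma$ be a direct product of finitely many countable groups. Suppose that each of them has the form $\Gamma_1*_\Lambda\Gamma_2$, where $[\Gamma_1:\Lambda]\geqslant 2$, $[\Gamma_2:\Lambda]\geqslant 3$, and some finite family of conjugates of $\Lambda$ has finite intersection.

Then for every free ergodic pmp action of $\Gamma$ on a standard probability space $X$, all Cartan subalgebras of $L^\infty(X)\rtimes\Gamma$ are unitarily conjugate to $L^\infty(X)$.
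\end{theorem}

The proof in \cite{Io12} uses the free malleable deformation of \cite{IPP05} to obtain a one-parameter family of embeddings into a crossed product by $\mathbb F_2$, and applies the normalizer dichotomy of \cite{PV11} to each of them. The hard part is to bring the conclusion back to the original algebra. This takes a spectral gap analysis as the parameter tends to $0$, together with the conjugacy results of \cite{IPP05} and \cite{HPV10}. The simplest proof that we know of is due to S. Vaes \cite{Va13}. He shortened the return step and removed the spectral gap assumptions, while keeping the deformation and the main theorems of \cite{IPP05} and \cite{PV11} as ingredients.

Our purpose is to prove Theorem \ref{main} directly. We use a single explicit embedding, and the return step becomes a count of colours at the two ends of an edge. We quote nothing from \cite{IPP05,HPV10,PV11,Io12,Va13}: what we need in their place is proved below. The argument is specific to crossed products, and we do not reprove the results of \cite{Io12,Va13} on general amalgamated free product algebras.

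Theorem \ref{main} follows in a few lines from the next statement, in which $\Lambda$ is unrestricted. We write $x=\sum_g x_gu_g$ for the Fourier expansion of an element of a crossed product.

\begin{theorem}\label{tight}
Let $\Gamma=\Gamma_1*_\Lambda\Gamma_2$ be a countable group with $[\Gamma_1:\Lambda]\geqslant 2$ and $[\Gamma_2:\Lambda]\geqslant 3$, and let $T$ be its Bass--Serre tree. Let $\Gamma\curvearrowright(D,\tau)$ be a trace preserving action such that $M=D\rtimes\Gamma$ is a factor, and let $A\subset M$ be a regular amenable von Neumann subalgebra.

Then for every vertex $v$ of $T$ and every $\eps>0$ there is a finite set $Y$ of vertices such that
$$\sum_{g\in\Gamma,\;gv\notin Y}\|a_g\|_2^2\leqslant\eps,\quad\text{for all unitaries } a\in A.$$
\end{theorem}

\vskip 0.05in
{\bf Comments on the proofs.} Colour the edges of $T$ independently and uniformly with the generators of $G=(\mathbb Z/2\mathbb Z)^{*10}$. Multiplying the colours along geodesics gives a $G$-valued cocycle, and hence an embedding $\theta:M\to Q\ovt L(G)$, for a tracial von Neumann algebra $Q$. Suppose that no corner of $A$ embeds into the crossed product by a vertex stabilizer. Then $A$ contains unitaries that go to infinity in $T$, and their images under $\theta$ go to infinity in $G$. Since $A$ is amenable and regular, this produces a state on $Q\ovt\mathbb B(\ell^2(G))$. One may think of it as a random end of the Cayley tree of $G$, chosen in a $\Gamma$-equivariant way. Every edge of $T$ points towards this end in exactly one of its two directions, while two edges of different colours leaving the same vertex cannot both point towards it. As $\frac12+\frac13<1$ and the colours rarely agree, we get a contradiction. Regularity then spreads the resulting embedding from one vertex to all of them.

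Several of the ideas come from earlier work. Mapping $M$ into an algebra built from a free group, and controlling the map by a random walk, is the strategy of \cite{Io12}. Cocycles obtained by multiplying independent edge labels appear, for a different purpose, in \cite[Lemma 8.4]{TW24}. Proposition \ref{escape} is a crossed product version of \cite[Theorem 3.1]{IPP05}, for which we give a short geometric proof. Proposition \ref{state} is a weak form of \cite[Theorem 1.6]{PV11}. Its proof follows the weak compactness method of \cite{OP07,PV11} and the boundary arguments of \cite{PV12,BIP18}, and is shortened by the use of completely positive multipliers. The projections $p_v$ of Section \ref{proofs} come from \cite{HPV10}.

\vskip 0.05in
{\bf Organization of the paper.} Section \ref{prelim} collects the standard facts that we use. Sections \ref{conjugacy} and \ref{normalizers} are independent of each other, and construct the unitaries and the state mentioned above. Section \ref{colouring} contains the colouring argument. Theorems \ref{tight} and \ref{main} are proved in Section \ref{proofs}.

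\section{Preliminaries}\label{prelim}

Tracial von Neumann algebras are assumed to be separable, and their subalgebras to be unital. We write $\cU(A)$ for the unitary group of $A$. If $M=D\rtimes\Gamma$ and $Z\subset\Gamma$, then $P_Z$ denotes the orthogonal projection of $L^2(M)$ onto $\bigoplus_{g\in Z}L^2(D)u_g$. By Kaplansky's theorem, each contraction in $M$ is a $\|\cdot\|_2$-limit of contractions with finite Fourier expansion.

\subsection{Intertwining-by-bimodules}
The following is \cite[Theorem 2.1 and Corollary 2.3]{Po03}; see also \cite[Appendix C]{Va06}.

\begin{theorem}[Popa]\label{corner}
For von Neumann subalgebras $A,B$ of a tracial von Neumann algebra $M$, the following conditions are equivalent.
\begin{enumerate}
\item There are $n\geqslant1$, a possibly non-unital $*$-homomorphism $\phi:A\to\mathbb M_n(B)$ and a non-zero row $y\in\mathbb M_{1,n}(M)$ with $ay=y\phi(a)$, for all $a\in A$.
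\item No sequence $a_i\in\cU(A)$ satisfies $\|E_B(xa_ix')\|_2\to0$ for all $x,x'\in M$.
\end{enumerate}
\end{theorem}

These conditions are denoted by $A\prec_MB$. If $A\nprec_MB_j$ for $j=1,\dots,m$, then one sequence $a_i$ works for all the $B_j$. To see this, apply the theorem to the diagonal subalgebras $1\ot A$ and $B_1\oplus\dots\oplus B_m$ of $\mathbb M_m(M)$.

\begin{theorem}[{\cite[Theorem A.1]{Po01}}]\label{conj}
If $A,B$ are Cartan subalgebras of a II$_1$ factor $M$ and $A\prec_MB$, then $A$ and $B$ are unitarily conjugate.
\end{theorem}

\subsection{Amenability and the standard form}\label{standard}
If $A$ is an amenable subalgebra of a tracial von Neumann algebra $\cM$, then $x\ot a\op\mapsto\tau(xa)$ extends to a state on $\cM\otmin A\op$ \cite{Co76,EL77}. Theorem \ref{main} needs this only for abelian $A$, where it is just the nuclearity of abelian C$^*$-algebras.

Every von Neumann algebra $N$ has a standard form $L^2(N)$, with a conjugation $J$ such that $JNJ=N'$ \cite{Ha75}. Each normal state $\omega$ on $N$ is implemented by a canonical unit vector $\xi_\omega\in L^2(N)$, and for every unitary $W\in N$ we have
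\begin{equation}\label{PS}
J\xi_\omega=\xi_\omega\quad\text{and}\quad\|WJWJ\xi_\omega-\xi_\omega\|^2\leqslant\|\omega(W^*\cdot W)-\omega\|.
\end{equation}
For a countable group $G$, the standard form of $N\ovt L(G)$ is $L^2(N)\ot\ell^2(G)$, with the tensor product of the two conjugations.

\subsection{Kernels on trees}
The next lemma is classical \cite{Ha79,BP93}.

\begin{lemma}\label{kernels}
Let $d$ be the path metric on the vertex set of a tree that contains an infinite ray.
\begin{enumerate}
\item For $0<r<1$, the kernel $r^{d(x,y)}$ is positive definite.
\item For $n\geqslant0$, the kernel $1_{\{d(x,y)=n\}}$ is a Schur multiplier of completely bounded norm at most $2n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an end, and let $x=x(0),x(1),\dots$ be the ray from $x$ to that end. For each $l\geqslant0$ there is exactly one pair $(i,j)$ with $x(i)=y(j)$ and $i+j=d(x,y)+2l$, and there are no other pairs with $x(i)=y(j)$. Thus the vectors $\sqrt{1-r^2}\sum_ir^i\delta_{x(i)}$ have inner products $r^{d(x,y)}$, which gives (1). Also,
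$$1_{\{d(x,y)=n\}}=\sum_{i+j=n}\langle\delta_{x(i)},\delta_{y(j)}\rangle-\sum_{i+j=n-2}\langle\delta_{x(i)},\delta_{y(j)}\rangle.$$
There are at most $2n+1$ terms, and each is a completely contractive Schur multiplier.
\end{proof}

\subsection{The Bass--Serre tree}\label{BS}
The Bass--Serre tree $T$ of $\Gamma=\Gamma_1*_\Lambda\Gamma_2$ has vertex set $V=\Gamma/\Gamma_1\sqcup\Gamma/\Gamma_2$ and edge set $\Gamma/\Lambda$, with $g\Lambda$ joining $g\Gamma_1$ to $g\Gamma_2$ \cite{Se80}. So $\Gamma$ is transitive on the edges, and a vertex in $\Gamma/\Gamma_i$ has $[\Gamma_i:\Lambda]$ neighbours. We denote by $o$ and $o'$ the adjacent vertices $\Gamma_1$ and $\Gamma_2$, and by $\Gamma_v$ the stabilizer of $v\in V$. We put $|g|=d(o,go)$. A {\it half-tree} is the vertex set of one of the two components left when an edge is removed.

In Sections \ref{conjugacy} and \ref{colouring}, the objects $\Gamma$, $T$ and $M=D\rtimes\Gamma$ are as in Theorem \ref{tight}.

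\section{A conjugacy result for subalgebras of crossed products}\label{conjugacy}

\begin{proposition}\label{escape}
Let $A\subset M$ be a von Neumann subalgebra such that $A\nprec_MD\rtimes\Gamma_v$, for every $v\in V$. Then $\inf_{a\in\cU(A)}\sum_{g\in\Gamma}2^{-|g|}\|a_g\|_2^2=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{kernels} there is a Hilbert space $K$ spanned by vectors $(\kappa_v)_{v\in V}$ with $\langle\kappa_v,\kappa_{v'}\rangle=2^{-d(v,v')}$. For a finite subtree $Y$, let $K_Y$ be the span of $\{\kappa_v\mid v\in Y\}$. If $Y,Y'$ are disjoint finite subtrees, then all geodesics from $Y$ to $Y'$ pass through the two closest points $y\in Y$ and $y'\in Y'$. Hence
\begin{equation}\label{angle}
|\langle\eta,\eta'\rangle|=2^{-d(y,y')}|\langle\eta,\kappa_y\rangle\langle\kappa_{y'},\eta'\rangle|\leqslant\tfrac12\|\eta\|\|\eta'\|,\quad\text{for }\eta\in K_Y,\ \eta'\in K_{Y'}.
\end{equation}

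By Fell's absorption principle, $L^2(M)\ot K$ is an $M$-$M$ bimodule under
$$(bu_g)(x\ot\kappa_v)x'=bu_gxx'\ot\kappa_{gv},\quad\text{for }b\in D,\ g\in\Gamma,\ x,x'\in M.$$
The vector $\zeta_0=1\ot\kappa_o$ satisfies $\langle a\zeta_0a^*,\zeta_0\rangle=\sum_g2^{-|g|}\|a_g\|_2^2$, for $a\in\cU(A)$. Suppose that these numbers are bounded away from $0$. Then the element of least norm in the closed convex hull of $\{a\zeta_0a^*\mid a\in\cU(A)\}$ is non-zero and commutes with $A$. Normalize it, and approximate it within $\frac18$ by a unit vector of the form $\zeta=\sum_{j=1}^mb_ju_{g_j}\ot\kappa_{v_j}$, with $b_j\in D$. Then
\begin{equation}\label{lower}
|\langle a\zeta,\zeta a\rangle|\geqslant\tfrac34,\quad\text{for all }a\in\cU(A).
\end{equation}

Let $Y$ be a finite subtree containing all the vertices $v_j$ and $g_j^{-1}v_j$. For every $g\in\Gamma$, the component of $\zeta a$ in $L^2(D)u_g\ot K$ lies in $L^2(D)u_g\ot K_Y$, while that of $a\zeta$ lies in $L^2(D)u_g\ot K_{gY}$. Put $Z=\{g\in\Gamma\mid gY\cap Y\neq\emptyset\}$. Applying \eqref{angle} to the components with $g\notin Z$, we get
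$$|\langle a\zeta,\zeta a\rangle|\leqslant\tfrac12+\|(P_Z\ot1)(\zeta a)\|\leqslant\tfrac12+\sum_{j=1}^m\|P_Z(b_ju_{g_j}a)\|_2.$$
Now $Z$ is a finite union of cosets $g\Gamma_v$, and $\|P_{g\Gamma_v}(x)\|_2=\|E_{D\rtimes\Gamma_v}(u_g^*x)\|_2$ for $x\in M$. By Theorem \ref{corner} and the remark following it, some $a\in\cU(A)$ makes the last sum smaller than $\frac14$. This contradicts \eqref{lower}.
\end{proof}

\section{Normalizers and invariant states}\label{normalizers}

Let $G$ be the free product of ten groups of order two, $S$ the set of their generators, and $|h|$ the word length of $h\in G$. For $s\in S$, let $f_s\in\ell^\infty(G)$ be the indicator function of the reduced words that begin with $s$. Given a tracial von Neumann algebra $(Q,\tau)$, we put
$$\cM_0=Q\otalg\mathbb C[G]\quad\subset\quad\cM=Q\ovt L(G)\quad\subset\quad\cB=Q\ovt\mathbb B(\ell^2(G)),$$
and we expand $x\in\cM$ as $x=\sum_hx_h\ot\lambda_h$.

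\begin{proposition}\label{state}
Let $A\subset M\subset\cM$ be von Neumann subalgebras, with $A$ amenable and regular in $M$. Assume that a sequence $a_i\in\cU(A)$ satisfies $\|(a_i)_h\|_2\to0$, for every $h\in G$.

Then there is a state $\varphi$ on $\cB$, equal to $\tau$ on $\cM$, such that $\varphi(u^*Ru)=\varphi(R)$ for every $u\in\cU(M)$ and every $R$ of the form $\sum_{s\in S}q_s\ot f_s$ with $q_s\in Q$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{kernels} to the tree metric $|h'h^{-1}|$ on $G$, and restrict the resulting Schur multipliers from $\cB$ to $\cM$. We obtain normal maps
$$\psi_r(x)=\sum_hr^{|h|}x_h\ot\lambda_h\quad\text{and}\quad\Pi_n(x)=\sum_{|h|=n}x_h\ot\lambda_h$$
on $\cM$, where $\psi_r$ is unital and completely positive and $\|\Pi_n\|_{\mathrm{cb}}\leqslant2n+1$. Note that $\|\psi_r(x)-x\|_2\to0$ as $r\to1$.

Since $A$ is amenable, the formula $\mu(x\ot y\op)=\tau(xE_A(y))$ defines a state on $C=\cM\otmin M\op$ (see Section \ref{standard}). Let $(\pi,H,\eta)$ be its GNS triple, and consider the states $\mu_r=\mu\circ(\psi_r\ot\id)$. For $u\in\cN_M(A)$, put $\hat u=u\ot(u^*)\op$. Since $E_A$ commutes with conjugation by $u$, we have $\mu(\hat u^*\cdot\hat u)=\mu$.

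\vskip 0.05in
{\bf Claim 1.} If $u\in\cN_M(A)$, then $\|\mu_r(\hat u^*\cdot\hat u)-\mu_r\|\to0$ as $r\to1$.

{\it Proof of Claim 1.} By Stinespring's theorem, $\pi\circ(\psi_r\ot\id)=U^*\pi_r(\cdot)U$ for a representation $\pi_r$ of $C$ and an isometry $U$. In the representation $\pi_r$, the unit vector $\pi_r(\hat u)U\eta$ implements $\mu_r(\hat u^*\cdot\hat u)$. The unit vector $U\pi(\hat u)\eta$ implements $\mu_r$, by the invariance of $\mu$. Their inner product is $\mu(\hat u^*(\psi_r\ot\id)(\hat u))=\tau(u^*\psi_r(u))$, which tends to $1$.\hfill$\square$

\vskip 0.05in
The restriction of $\pi$ to $\cM$ is faithful and normal. Indeed, $\mu_{|\cM}=\tau$, and the vector functional of $\pi(x\ot y\op)\eta$ is dominated on $\cM$ by $\|y\|^2\tau(x^*\cdot x)$. Define
$$N=\pi(Q\otalg M\op)''\quad\text{and}\quad\tN=N\ovt L(G).$$
Identifying $Q$ with $\pi(Q)\subset N$, we have $\cM\subset\tN$ and $\cB\subset N\ovt\mathbb B(\ell^2(G))$. For $y\in M$, the element $\tilde y=\pi(1\ot y\op)\ot1$ of $\tN$ commutes with $\cB$. Hence $\sigma(x\ot y\op)=x\tilde y$ defines a $*$-homomorphism $\sigma:\cM\otalg M\op\to\tN$.

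\vskip 0.05in
{\bf Claim 2.} For $0<r<1$ there is a normal state $\omega_r$ on $\tN$ with $\omega_r\circ\sigma=\mu_r$. Moreover, $\|\omega_r(\sigma(\hat u)^*\cdot\sigma(\hat u))-\omega_r\|\to0$ as $r\to1$, for all $u\in\cN_M(A)$.

{\it Proof of Claim 2.} Give $C_0=\cM_0\otalg M\op$ the norm of $C$. Its completion is $(Q\otmin M\op)\otmin C^*_{\mathrm{red}}(G)$, and $\sigma_{|C_0}$ extends to it as the $*$-homomorphism $\pi\ot\id$, whose range is weakly dense in $\tN$. By Kaplansky's theorem,
\begin{equation}\label{norm}
\|\omega\|=\|\omega\circ\sigma_{|C_0}\|,\quad\text{for every normal functional $\omega$ on }\tN.
\end{equation}
For $z=\sum_hz_h\ot\lambda_h\in\tN$, let $\omega^{(n)}(z)=\sum_{|h|=n}\langle z_h\pi(\lambda_h)\eta,\eta\rangle$. This is a finite sum, so $\omega^{(n)}$ is normal. On $C_0$ we have $\omega^{(n)}\circ\sigma=\mu\circ(\Pi_n\ot\id)$, and so $\|\omega^{(n)}\|\leqslant2n+1$ by \eqref{norm}. Therefore $\omega_r=\sum_nr^n\omega^{(n)}$ converges in norm to a normal functional, and $\omega_r\circ\sigma=\mu_r$ on $C_0$. By \eqref{norm} we get $\|\omega_r\|=1=\omega_r(1)$, so $\omega_r$ is a state. The identity $\omega_r(x\tilde y)=\tau(\psi_r(x)E_A(y))$ extends from $x\in\cM_0$ to $x\in\cM$, since both sides are normal in $x$. The last assertion now follows from \eqref{norm} and Claim 1.\hfill$\square$

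\vskip 0.05in
Let $\xi_r$ be the canonical vector of $\omega_r$ in $L^2(\tN)=L^2(N)\ot\ell^2(G)$, and write $z^\sharp=JzJ$ for $z\in\tN$. Fix a sequence $r_n\to1$, and let $\xi$ be the class of $(\xi_{r_n})_n$ in the Hilbert space ultrapower of $L^2(\tN)$ along a free ultrafilter. All bounded operators on $L^2(\tN)$ act on this ultrapower, and we define $\varphi(R)=\langle R\xi,\xi\rangle$ for $R\in\cB$. Since $\omega_r=\tau$ on $\cM$ and $J\xi_r=\xi_r$, we have
\begin{equation}\label{trace}
\varphi(x)=\tau(x)\quad\text{and}\quad\|x\xi\|=\|x^\sharp\xi\|=\|x\|_2,\quad\text{for all }x\in\cM.
\end{equation}
If $a\in\cU(A)$, then $\omega_r(\sigma(\hat a))=\tau(\psi_r(a)a^*)\to1$, so $\sigma(\hat a)\xi=\xi$. If $u\in\cN_M(A)$, then $\sigma(\hat u)\sigma(\hat u)^\sharp\xi=\xi$, by \eqref{PS} and Claim 2. In other words,
\begin{equation}\label{inv}
a\xi=\tilde a\xi\quad\text{and}\quad uu^\sharp\xi=\tilde u\tilde u^\sharp\xi,\quad\text{for all }a\in\cU(A)\text{ and }u\in\cN_M(A).
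\end{equation}
The unitaries $\tilde a$, $\tilde u$ and $\tilde u^\sharp$ commute with $\cB$, the last one because it lies in $N'\ot1$.

For a finite set $I\subset G$, let $e_I=1\ot1_I\in\cB$.

\vskip 0.05in
{\bf Claim 3.} We have $e_Ix\xi=0$, for every finite set $I\subset G$ and every $x\in\cM$.

{\it Proof of Claim 3.} Put $\beta=\sup_I\|e_I\xi\|$ and fix $I$. If $x\in\cM_0$, then $e_Ix=e_Ixe_{I'}$ for some finite set $I'\supset I$. Write $e_{I'}=e_I+e_{I'\setminus I}$, and expand $e_Ixe_I$ in matrix units. If $\|x\|\leqslant1$, then \eqref{trace} gives
$$\|e_Ix\xi\|\leqslant\sum_{h,h'\in I}\|x_{h'h^{-1}}\|_2+\big(\beta^2-\|e_I\xi\|^2\big)^{1/2}.$$
By \eqref{trace} and Kaplansky's theorem, this inequality holds for all contractions $x\in\cM$. Take $x=a_i$. The left side equals $\|e_I\xi\|$ by \eqref{inv}, and the sum tends to $0$ as $i\to\infty$. Thus $2\|e_I\xi\|^2\leqslant\beta^2$ for all $I$, which forces $\beta=0$. It follows that $e_Ix\xi=e_Ixe_{I'}\xi=0$ for $x\in\cM_0$, and \eqref{trace} extends this to $x\in\cM$.\hfill$\square$

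\vskip 0.05in
Finally, let $R=\sum_sq_s\ot f_s$ and $x,x'\in\cM$. For $q\in Q$ and $h\in G$, the operator $(q\ot\lambda_h)^\sharp$ is the tensor product of an element of $N'$ and the right translation by $h^{-1}$. This translation does not change the first letter of a word of length greater than $|h|$. Hence for every $y\in\cM_0$ there is a finite set $I$ with $[R,y^\sharp]=[R,y^\sharp]e_I$. By Claim 3,
$$\langle Ry^\sharp x\xi,y^\sharp x'\xi\rangle=\langle Rx\xi,(y^*y)^\sharp x'\xi\rangle.$$
Let $u\in\cN_M(A)$, and let $y$ tend to $u$ in $\|\cdot\|_2$ through contractions of $\cM_0$. Since $\cM^\sharp$ commutes with $\cM$, \eqref{trace} allows us to pass to the limit, and we get $\langle Rxu^\sharp\xi,x'u^\sharp\xi\rangle=\langle Rx\xi,x'\xi\rangle$. Replacing $x,x'$ by $xu,x'u$ and using \eqref{inv} yields
$$\langle Rxu\xi,x'u\xi\rangle=\langle Rxuu^\sharp\xi,x'uu^\sharp\xi\rangle=\langle Rx\xi,x'\xi\rangle.$$
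By \eqref{trace}, there is a bounded operator $R_0$ on $L^2(\cM)$ with $\langle R_0x,x'\rangle=\langle Rx\xi,x'\xi\rangle$. We have shown that $R_0$ commutes with right multiplication by $\cN_M(A)$, and hence with right multiplication by $M$. So $\varphi(u^*Ru)=\langle R_0u,u\rangle=\langle R_01,1\rangle=\varphi(R)$, for all $u\in\cU(M)$.
\end{proof}

\section{Random colourings of the Bass--Serre tree}\label{colouring}

\begin{proposition}\label{vertex}
If $A\subset M=D\rtimes\Gamma$ is a regular amenable von Neumann subalgebra, then $A\prec_MD\rtimes\Gamma_v$ for some $v\in V$.
\end{proposition}

\begin{proof}
Assume the contrary, and let $G$ and $S$ be as in Section \ref{normalizers}. Let $\Omega=S^{\Gamma/\Lambda}$ be the space of colourings of the edges of $T$. We give it the product $\mathbb P$ of the uniform measures, and the shift action of $\Gamma$. For $w\in\Omega$ and $v,v'\in V$, denote by $w(v,v')\in G$ the product of the colours met along the geodesic from $v$ to $v'$. Since the colours are involutions,
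\begin{equation}\label{cocycle}
w(v,v')w(v',v'')=w(v,v'')\quad\text{and}\quad(g^{-1}w)(v,v')=w(gv,gv').
\end{equation}

Put $Q=(D\ovt L^\infty(\Omega))\rtimes\Gamma$, for the diagonal action, and let $\cM\subset\cB$ be as in Section \ref{normalizers}. For $g\in\Gamma$, let $c_g\in L^\infty(\Omega)\ovt L(G)$ be the unitary $w\mapsto\lambda_{w(o,go)}$. By \eqref{cocycle}, the formula
$$\theta(bu_g)=c_g(bu_g\ot1),\quad\text{for }b\in D\text{ and }g\in\Gamma,$$
defines a $*$-homomorphism on the algebraic crossed product. It preserves the trace, so it extends to a normal embedding $\theta:M\to\cM$. We have
$$\|\theta(x)_h\|_2^2=\sum_{g\in\Gamma}\mathbb P\big(w(o,go)=h\big)\,\|x_g\|_2^2,\quad\text{for }x\in M\text{ and }h\in G.$$
Here $w(o,go)$ is distributed as the simple random walk on $G$ at time $|g|$. This is a walk on a $10$-regular tree, so it is transient, and $\mathbb P(w(o,go)=h)\to0$ as $|g|\to\infty$. On the other hand, Proposition \ref{escape} gives $a_i\in\cU(A)$ with $\sum_{|g|\leqslant n}\|(a_i)_g\|_2^2\to0$ for every $n$. Thus $\|\theta(a_i)_h\|_2\to0$ for every $h\in G$. Let $\varphi$ be the state that Proposition \ref{state} provides for $\theta(A)\subset\theta(M)\subset\cM$.

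For adjacent vertices $v,v'$, let $R_{v,v'}\in L^\infty(\Omega\times G)\subset\cB$ be the indicator function of
$$\{(w,h)\mid\text{the reduced word of $w(v,o)h$ begins with the letter }w(v,v')\}.$$
These projections have the following three properties.
\begin{enumerate}
\item[(a)] $R_{v,v'}+R_{v',v}=1$. Indeed, for $s\in S$ and $k\in G$, exactly one of $k$ and $sk$ begins with $s$.
\item[(b)] $\theta(u_g)R_{v,v'}\theta(u_g)^*=R_{gv,gv'}$. Indeed, conjugation by $\theta(u_g)$ sends $f\in L^\infty(\Omega\times G)$ to the function $(w,h)\mapsto f(g^{-1}w,w(go,o)h)$, and \eqref{cocycle} applies.
\item[(c)] If $v_1,\dots,v_n$ are distinct neighbours of $v$, then $\sum_j\varphi(R_{v,v_j})\leqslant1+\frac1{10}\binom n2$.
\end{enumerate}
To see (c), suppose that exactly $m$ of the functions $R_{v,v_j}$ equal $1$ at $(w,h)$. Then the $m$ corresponding edges have the same colour. Since $m\leqslant1+\binom m2$, we get
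$$\sum_jR_{v,v_j}\leqslant1+\sum_{j<l}1_{\{w(v,v_j)=w(v,v_l)\}}\ot1.$$
Each term of the last sum is a projection of trace $\frac1{10}$ in $Q$, and $\varphi=\tau$ on $Q$. This proves (c).

Now $R_{o,o'}=\sum_s1_{\{w(o,o')=s\}}\ot f_s$ has the form required in Proposition \ref{state}. Put $\alpha=\varphi(R_{o,o'})$. By (a) and (b), we have $\varphi(R_{go,go'})=\alpha$ and $\varphi(R_{go',go})=1-\alpha$, for all $g\in\Gamma$. Every edge of $T$ is a translate of $\{o,o'\}$. So we may apply (c) to two neighbours of $o$ and to three neighbours of $o'$, and obtain
$$2\alpha\leqslant\tfrac{11}{10}\quad\text{and}\quad3(1-\alpha)\leqslant\tfrac{13}{10}.$$
This gives $1\leqslant\frac{11}{20}+\frac{13}{30}=\frac{59}{60}$, which is absurd.
\end{proof}

\section{Uniqueness of Cartan subalgebras}\label{proofs}

\subsection{Proof of Theorem \ref{tight}}
For $v\in V$ and a finite set $Y\subset V$, write $P_{v,Y}=P_{\{g\,\mid\,gv\in Y\}}$. This projection commutes with right multiplication by $D\rtimes\Gamma_v$. Define a closed subspace of $L^2(M)$ by
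$$\cL_v=\Big\{\eta\in L^2(M)\;\Big|\;\sup_{a\in\cU(A)}\|a\eta-P_{v,Y}(a\eta)\|_2\to0\ \text{ as }Y\uparrow V\Big\}.$$
We have to show that $1\in\cL_v$, for every $v\in V$.

\vskip 0.05in
{\bf Claim 1.} There are projections $p_v\in D'\cap M$ such that $\cL_v=L^2(M)p_v$ and $p_{gv}=u_gp_vu_g^*$.

{\it Proof of Claim 1.} Let $\eta\in\cL_v$, $u\in\cN_M(A)$ and $\eps>0$. For $\eta_0\in M$, a contraction $x\in M$ and $a\in\cU(A)$, we have
$$\|(u-x)a\eta\|_2\leqslant2\|\eta-\eta_0\|_2+\|u-x\|_2\|\eta_0\|.$$
So there is a contraction $x$, supported on a finite set $F\subset\Gamma$, with $\|(u-x)a\eta\|_2\leqslant\eps$ for all $a\in\cU(A)$. Left multiplication by $x$ maps the range of $P_{v,Y}$ into that of $P_{v,FY}$. Thus, for large $Y$, every element of $u\,\cU(A)\eta=\cU(A)u\eta$ is within $2\eps$ of the range of $P_{v,FY}$. This shows that $u\eta\in\cL_v$. Since $A$ is regular, $\cL_v$ is a left $M$-module, and hence equals $L^2(M)p_v$ for a unique projection $p_v\in M$. The other assertions follow from the relations $\cL_vD\subset\cL_v$ and $\cL_vu_g^*=\cL_{gv}$, which are immediate from the definition.\hfill$\square$

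\vskip 0.05in
For a set $H\subset V$, put $p_H=\bigvee_{v\in H}p_v$.

\vskip 0.05in
{\bf Claim 2.} We have $p_H=1$, for every half-tree $H$.

{\it Proof of Claim 2.} By Proposition \ref{vertex} and Theorem \ref{corner}, there are a vertex $v$ and a non-zero row $y$ over $M$ with $ay=y\phi(a)$ for all $a\in A$, where $\phi:A\to\mathbb M_n(D\rtimes\Gamma_v)$ is a $*$-homomorphism. Since $P_{v,Y}$ commutes with right multiplication by $D\rtimes\Gamma_v$, the entries of $y$ belong to $\cL_v$. Hence $p_V\neq0$. By Claim 1, $p_V$ is central in the factor $M$, so $p_V=1$.

Let $v_0\in H$ and $v_1\notin H$ be adjacent, and extend this edge to a geodesic $v_0,v_1,v_2,v_3$. There is $g\in\Gamma$ with $gv_0=v_2$ and $gv_1=v_3$. Then $gH$ contains every vertex at distance at most $1$ from $H$, so the sets $g^nH$ increase to $V$. Therefore $u_g^np_Hu_g^{-n}$ increases to $p_V=1$, and $\tau(p_H)=1$.\hfill$\square$

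\vskip 0.05in
Fix $v\in V$ and $\eps>0$. Let $H_1,H_2$ be the two half-trees determined by an edge at $v$. By Claim 2, for $j=1,2$ the vector $1$ is within $\eps$ of a finite sum of vectors from the spaces $\cL_{v'}$ with $v'\in H_j$. Hence there is a finite subtree $Y$ such that the sets $Z_j=\{g\in\Gamma\mid gH_j\cap Y\neq\emptyset\}$ satisfy
$$\|a-P_{Z_j}(a)\|_2\leqslant2\eps,\quad\text{for all }a\in\cU(A)\text{ and }j=1,2.$$
A subtree that meets both $gH_1$ and $gH_2$ contains the edge between them. So $gv\in Y$ whenever $g\in Z_1\cap Z_2$, and we conclude that $\sum_{gv\notin Y}\|a_g\|_2^2\leqslant8\eps^2$, for all $a\in\cU(A)$.\hfill$\square$

\subsection{Proof of Theorem \ref{main}}
Let $A$ be a Cartan subalgebra of the II$_1$ factor $M=L^\infty(X)\rtimes\Gamma$. Let $\Gamma_1*_\Lambda\Gamma_2$ be one of the direct factors of $\Gamma$, and $\Gamma'$ the product of the others. Then
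$$\Gamma=(\Gamma_1\times\Gamma')*_{\Lambda\times\Gamma'}(\Gamma_2\times\Gamma').$$
This decomposition has the same indices and the same Bass--Serre tree as $\Gamma_1*_\Lambda\Gamma_2$, with $\Gamma'$ acting trivially. So Theorem \ref{tight} applies to the action of $\Gamma$ on the tree of each direct factor.

The conjugates of $\Lambda$ are the edge stabilizers in $\Gamma_1*_\Lambda\Gamma_2$. By the hypothesis, we can therefore choose vertices $v_1,\dots,v_m$ in these trees whose common stabilizer in $\Gamma$ is finite. Theorem \ref{tight} gives finite sets of vertices $Y_1,\dots,Y_m$ such that $\sum_{gv_j\notin Y_j}\|a_g\|_2^2\leqslant\frac1{2m}$, for all $j$ and all $a\in\cU(A)$. The set $Z=\{g\in\Gamma\mid gv_j\in Y_j\text{ for all }j\}$ is a finite union of cosets of the common stabilizer, so it is finite. Moreover,
$$\sum_{g\in Z}\|E_{L^\infty(X)}(au_g^*)\|_2^2=\sum_{g\in Z}\|a_g\|_2^2\geqslant\tfrac12,\quad\text{for all }a\in\cU(A).$$
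Hence $A\prec_ML^\infty(X)$ by Theorem \ref{corner}, and Theorem \ref{conj} shows that $A$ is unitarily conjugate to $L^\infty(X)$.\hfill$\square$

\begin{thebibliography}{HPV10}

\bibitem[BIP18]{BIP18} R. Boutonnet, A. Ioana and J. Peterson, {\it Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 54} (2021), 445--482.

\bibitem[BP93]{BP93} M. Bo\.zejko and M. A. Picardello, {\it Weakly amenable groups and amalgamated products}, Proc. Amer. Math. Soc. {\bf 117} (1993), 1039--1046.

\bibitem[Co76]{Co76} A. Connes, {\it Classification of injective factors}, Ann. of Math. (2) {\bf 104} (1976), 73--115.

\bibitem[EL77]{EL77} E. G. Effros and E. C. Lance, {\it Tensor products of operator algebras}, Adv. Math. {\bf 25} (1977), 1--34.

\bibitem[FM77]{FM77} J. Feldman and C. C. Moore, {\it Ergodic equivalence relations, cohomology, and von Neumann algebras, II}, Trans. Amer. Math. Soc. {\bf 234} (1977), 325--359.

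\bibitem[Ha75]{Ha75} U. Haagerup, {\it The standard form of von Neumann algebras}, Math. Scand. {\bf 37} (1975), 271--283.

\bibitem[Ha79]{Ha79} U. Haagerup, {\it An example of a non nuclear C$^*$-algebra, which has the metric approximation property}, Invent. Math. {\bf 50} (1979), 279--293.

\bibitem[HPV10]{HPV10} C. Houdayer, S. Popa and S. Vaes, {\it A class of groups for which every action is W$^*$-superrigid}, Groups Geom. Dyn. {\bf 7} (2013), 577--590.

\bibitem[Io12]{Io12} A. Ioana, {\it Cartan subalgebras of amalgamated free product II$_1$ factors}, with an appendix by A. Ioana and S. Vaes, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 48} (2015), 71--130.

\bibitem[IPP05]{IPP05} A. Ioana, J. Peterson and S. Popa, {\it Amalgamated free products of weakly rigid factors and calculation of their symmetry groups}, Acta Math. {\bf 200} (2008), 85--153.

\bibitem[OP07]{OP07} N. Ozawa and S. Popa, {\it On a class of II$_1$ factors with at most one Cartan subalgebra}, Ann. of Math. (2) {\bf 172} (2010), 713--749.

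\bibitem[Po01]{Po01} S. Popa, {\it On a class of type II$_1$ factors with Betti numbers invariants}, Ann. of Math. (2) {\bf 163} (2006), 809--899.

\bibitem[Po03]{Po03} S. Popa, {\it Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. {\bf 165} (2006), 369--408.

\bibitem[PV11]{PV11} S. Popa and S. Vaes, {\it Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of free groups}, Acta Math. {\bf 212} (2014), 141--198.

\bibitem[PV12]{PV12} S. Popa and S. Vaes, {\it Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of hyperbolic groups}, J. Reine Angew. Math. {\bf 694} (2014), 215--239.

\bibitem[Se80]{Se80} J.-P. Serre, {\it Trees}, Springer-Verlag, Berlin, 1980.

\bibitem[TW24]{TW24} R. Tucker-Drob and K. Wr\'obel, {\it Measurable splittings and the measured group theoretic structure of wreath products}, preprint, arXiv:2410.11754.

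\bibitem[Va06]{Va06} S. Vaes, {\it Rigidity results for Bernoulli actions and their von Neumann algebras (after Sorin Popa)}, Ast\'erisque {\bf 311} (2007), 237--294.

\bibitem[Va13]{Va13} S. Vaes, {\it Normalizers inside amalgamated free product von Neumann algebras}, Publ. Res. Inst. Math. Sci. {\bf 50} (2014), 695--721.

\end{thebibliography}

\end{document}
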